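\documentclass[12pt]{amsproc}
\usepackage{amsmath, amssymb}
\newcommand{\X}{\mathcal{X}}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}

\begin{document}

\title[Restricted centralizers of word-values]{The structure of profinite groups with restricted centralizers of word-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be a multilinear commutator word. Detomi, Morigi and Shumyatsky proved that if every $w$-value of a profinite group $G$ has finite or open centralizer, then $w(G)$ is abelian-by-finite. We characterize the groups satisfying this hypothesis: either $C_G(w(G))$ is open, or $G$ has an open abelian normal subgroup on which each $w$-value acts trivially or fixed-point-freely. We also weaken the hypothesis to one that is necessary and sufficient for $w(G)$ to be abelian-by-finite, and prove a quantitative version with bounds independent of $w$. Examples show that the theorem fails for proper powers and for certain Engel words.
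\medskip

\noindent{\it Keywords:} group words, profinite groups, centralizers, FC-elements
\end{abstract}

\maketitle

\section{Introduction}
For a word $w$ and a group $G$, let $G_w$ be the set of $w$-values in $G$ and $w(G)$ the subgroup they generate. We say that $G$ has \emph{restricted centralizers of $w$-values} if the centralizer of every element of $G_w$ has finite order or finite index. Shalev \cite{shalev} proved that for $w=x$ a profinite group with this property is abelian-by-finite.

A multilinear commutator word is an iterated commutator in which no variable is repeated. For such words Detomi, Morigi and Shumyatsky \cite[Theorem 1.1]{DMS} showed that if a profinite group $G$ has restricted centralizers of $w$-values, then $w(G)$ is abelian-by-finite. They deduced that $w(T)$ is abelian for some open subgroup $T$. Later they proved that $G$ is nilpotent-by-finite when $w$ is a lower central word \cite{DMS23}. Acciarri and Shumyatsky considered the same restriction for $\pi$-elements \cite{ASpi} and for $e$th powers \cite{ASpow}. In the case of powers they found an open normal subgroup $T$ such that $G/Z(T)$ has finite exponent.

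Our main result replaces the conclusion of \cite[Theorem 1.1]{DMS} by one that is equivalent to the hypothesis.

\begin{theorem}\label{main}
Let $w$ be a multilinear commutator word. A profinite group $G$ has restricted centralizers of $w$-values if and only if at least one of the following holds.
\begin{itemize}
\item[(i)] The centralizer $C_G(w(G))$ is open.
\item[(ii)] $G$ has an open abelian normal subgroup $A$ such that $C_A(x)=A$ or $C_A(x)=1$ for every $x\in G_w$.
\end{itemize}
\end{theorem}

Thus, either one open subgroup centralizes all $w$-values at once, or the whole group $G$ is abelian-by-finite, as in Shalev's theorem.

We say that $G$ has \emph{$m$-restricted} centralizers of $w$-values if each of these centralizers has order at most $m$ or index at most $m$.

\begin{corollary}\label{cor}
Let $w$ be a multilinear commutator word and $G$ a profinite group with restricted centralizers of $w$-values. Then these centralizers are $m$-restricted for some $m$, and $w(T)\le Z(T)$ for some open normal subgroup $T$.
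\end{corollary}

One can also keep the conclusion of \cite[Theorem 1.1]{DMS} and weaken the hypothesis until it becomes necessary. Only the $w$-values near the identity matter, and only their centralizers in $w(G)$.

\begin{theorem}\label{local}
Let $w$ be a multilinear commutator word and $G$ a profinite group. Then $w(G)$ is abelian-by-finite if and only if $G$ has an open subgroup $U$ such that $C_{w(G)}(x)$ is finite or open in $w(G)$ for every $x\in G_w\cap U$.
\end{theorem}

Corollary \ref{cor} attaches a parameter $m$ to each of our groups, so it is natural to ask for bounds. These are of interest for finite groups too. A quantity is called $(a,b,\dots)$-bounded if it is finite and bounded above in terms of $a,b,\dots$ alone.

\begin{theorem}\label{uniform}
Let $w$ be a multilinear commutator word in $n$ variables and $G$ a profinite group with $m$-restricted centralizers of $w$-values.
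\begin{itemize}
\item[(a)] $G$ has a normal subgroup $R\le w(G)$ such that $|w(G):R|$ and $|R'|$ are $m$-bounded. The bounds do not depend on $w$.
\item[(b)] If some $w$-value has more than $m$ conjugates, then $G$ has a normal subgroup $K$ such that $|G:K|$ and $|K'|$ are $(m,n)$-bounded. If $G$ is finite, they can be taken $m$-bounded.
\end{itemize}
\end{theorem}

Extraspecial groups show that $R$ cannot be required to be abelian, even for $w=x$. The closest earlier result concerns that word: Hempel and Palac\'in \cite{HP} proved an analogue of Shalev's theorem for pseudo-finite groups. For finite groups we also obtain a result with no assumption on the word.

\begin{theorem}\label{any}
Let $w$ be any word and $G$ a finite group with $m$-restricted centralizers of $w$-values. Then $G$ has a normal subgroup $T$ such that $|G:T|$ and $|w(T)'|$ are $m$-bounded.
\end{theorem}

Section \ref{sec:ex} rules out the obvious further extensions. The theorem of \cite{DMS} fails for $x^e$ whenever $e\ge2$, even with $m$-restricted centralizers. For infinitely many Engel words there need not even be an open subgroup $T$ with $w(T)$ abelian. Moreover, in Theorem \ref{main} the restriction on centralizers need not pass from $G_w$ to $w(G)$. We leave open whether Theorem \ref{any} holds for infinite profinite groups.

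Let us indicate how Theorem \ref{main} is proved. From \cite{DMS} we take the deep fact that $G$ is soluble-by-finite, so our argument is not an independent proof of their theorem. That fact is used only to find an infinite abelian normal subgroup. The main tool, obtained in Section \ref{sec:FC}, is that $[N,w(G)]$ has open centralizer whenever all $w$-values in the normal subgroup $N$ have finitely many conjugates. In Section \ref{sec:main} two applications of it produce an open subgroup whose commutator subgroup centralizes $w(G)$. The bounds are established in Section \ref{sec:bounds} by a counting argument.

Sections \ref{sec:aux} and \ref{sec:comb} contain preliminary material. Subgroups of profinite groups are closed, and generation is topological, unless we call the subgroup abstract. We write $[a,b]=a^{-1}b^{-1}ab$.

\section{Auxiliary lemmas}\label{sec:aux}

We use freely Schur's theorem that $|L'|$ is bounded in terms of $|L:Z(L)|$. We also need the following three results.

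\begin{theorem}[{\cite[Corollary 1.2]{DMS}}]\label{soluble}
If $w$ is a multilinear commutator word, then every profinite group with restricted centralizers of $w$-values is soluble-by-finite.
\end{theorem}

\begin{theorem}[Hartley \cite{hartley}]\label{hartley}
A finite group containing an element with centralizer of order at most $m$ has a soluble normal subgroup of $m$-bounded index.
\end{theorem}

The commuting probability of a profinite group $G$ is $\Pr(G)=\int_G|g^G|^{-1}dg$, where the Haar measure is normalized.

\begin{theorem}[P. M. Neumann \cite{pmn}]\label{neumann}
If $\Pr(G)\ge\epsilon>0$, then $G$ has a normal subgroup $K$ such that $|G:K|$ and $|K'|$ are $\epsilon$-bounded.
\end{theorem}

Neumann treats finite groups. The profinite case follows by an inverse limit argument, since passing to a quotient does not decrease $\Pr(G)$.

\begin{lemma}\label{abelian}
Let $H$ be a normal subgroup of a profinite group $G$.
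\begin{itemize}
\item[(a)] If $H'$ is finite, then $H$ has an open abelian subgroup normal in $G$.
\item[(b)] If $H$ is infinite and soluble-by-finite, then $H$ has an infinite abelian subgroup normal in $G$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a) take $H\cap U$, where $U$ is open and normal in $G$ and $U\cap H'=1$. For (b) choose an open normal subgroup $U$ of $G$ with $H\cap U$ soluble, and apply (a) to the last infinite term of the derived series of $H\cap U$.
\end{proof}

\begin{lemma}\label{central}
Let $M$ be a subgroup of a group, and let $x$ be an element normalizing $M$ such that $[M,x]\le Z(M)$. Then $x$ centralizes $M'$. If $x^e=1$, then $g^e\in C_M(x)[M,x]$ for all $g\in M$.
\end{lemma}
\begin{proof}
For $g,h\in M$ we have $[g,h]^x=[g[g,x],h[h,x]]=[g,h]$. The elements $g,g^x,\dots,g^{x^{e-1}}$ lie in $g[M,x]$ and therefore commute. Their product is fixed by $x$ and lies in $g^e[M,x]$.
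\end{proof}

\begin{lemma}\label{avoid}
For every $m$, a finite group $G$ has a normal subgroup $T$ of $m$-bounded index such that $|C_G(x)|>m$ whenever $1\ne x\in T$.
\end{lemma}
\begin{proof}
If $T=G$ does not work, let $L$ be minimal among the normal subgroups containing an element $x\neq1$ with $|C_G(x)|\le m$. Since $x^G\subseteq L$, we have $|G:L|\le m$. Let $L/T$ be a chief factor of $G$. By minimality, $T$ contains no such element. Furthermore,
$$|C_{L/T}(xT)|\le|C_L(x)|\le m.$$
If $L/T$ is abelian, its order is thus at most $m$. Otherwise its soluble radical is trivial, and its order is $m$-bounded by Theorem \ref{hartley}.
\end{proof}

\section{Combinatorics of multilinear commutators}\label{sec:comb}

In this section and the next two, $w=w(x_1,\dots,x_n)$ is a multilinear commutator word. For subsets $A_i$ of a group $G$ put
$$\X(A_1,\dots,A_n)=\{w(a_1,\dots,a_n)\mid a_i\in A_i\}.$$
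We start from \cite[Lemma 3.1]{DMS}. It states that if $H$ is normal in $G$, $h\in H$ and $g_1,\dots,g_n\in G$, then for every position $s$ there are $y_j\in g_j^H$ such that
\begin{equation}\label{expand}
w(g_1,\dots,g_sh,\dots,g_n)=w(y_1,\dots,y_n)\,w(g_1,\dots,h,\dots,g_n).
\end{equation}
The two lemmas below are variants of \cite[Lemmas 3.2, 3.3, 4.1 and 4.2]{DMS}.

\begin{lemma}\label{cosets}
Let $A_1,\dots,A_n,M,K$ be normal subgroups of $G$. Write $M_i=A_i\cap M$, and fix $a_i\in A_i$ and a position $s$.
\begin{itemize}
\item[(a)] If $h\in M_s$, then $w(a_1,\dots,ha_s,\dots,a_n)\,w(a_1,\dots,a_n)^{-1}$ belongs to $\X(A_1,\dots,M_s,\dots,A_n)$.
\item[(b)] If $\X(a_1M_1,\dots,a_nM_n)\subseteq K$, then this inclusion remains true when $a_s$ is replaced by $1$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a) apply (\ref{expand}) to the product $ha_s$, with $H=G$. For (b) apply it with $H=M_s$, $g_s=a_s$ and arbitrary $g_j\in a_jM_j$ for $j\ne s$. Then every $y_j$ lies in $a_jM_j$. So the first two $w$-values in (\ref{expand}) belong to $K$, and hence so does the third.
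\end{proof}

For a normal subgroup $N$ of $G$, let $Y(N)$ be the set of elements $w(g_1,\dots,g_n)$ with at least one $g_i$ in $N$. It is a normal subset of $G$ contained in $G_w\cap N$.

\begin{lemma}\label{residual}
Let $N$ be a normal subgroup of $G$.
\begin{itemize}
\item[(a)] If $g_i'\in Ng_i$ for all $i$, then $w(g_1',\dots,g_n')\,w(g_1,\dots,g_n)^{-1}$ is a product of $n$ elements of $Y(N)$.
\item[(b)] If $x\in G_w$ and $h\in N$, then $[x,h]$ is a product of $n$ elements of $Y(N)$. In particular $[N,w(G)]\le\langle Y(N)\rangle$.
\item[(c)] If $G$ is profinite and $N$ is open, then $\langle Y(N)\rangle$ is open in $w(G)$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a) change one entry at a time and use Lemma \ref{cosets}(a). Taking $g_i'=g_i^h$ shows that $x^hx^{-1}$ is a product of $n$ elements of $Y(N)$. The same then holds for its conjugate $[x,h]$, which gives (b). In (c), part (a) shows that $w$ takes finitely many values in $G/\langle Y(N)\rangle$. By a theorem of J.\,C.\,R. Wilson \cite{wilson}, a multilinear commutator word with finitely many values has finite verbal subgroup.
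\end{proof}

\section{Word-values with finitely many conjugates}\label{sec:FC}

It is shown in \cite[Corollary 4.4]{DMS} that $w(G)'$ is finite if every $w$-value of a profinite group $G$ has finitely many conjugates. We prove here that in fact $C_G(w(G))$ is open. The induction over sets of variables in the next proof is adapted from \cite{DMS18} and \cite[Section 4]{DMS}.

\begin{proposition}\label{chain}
Let $A_1,\dots,A_n$ and $K_1\le K_2\le\cdots$ be normal subgroups of a profinite group $G$. If $\X(A_1,\dots,A_n)\subseteq\bigcup_jK_j$, then $\X(A_1,\dots,A_n)\subseteq K_j$ for some $j$.
\end{proposition}
\begin{proof}
Given $I\subseteq\{1,\dots,n\}$ and an open normal subgroup $M$, put $\X_I(M)=\X(B_1,\dots,B_n)$, where $B_i=A_i$ for $i\in I$ and $B_l=A_l\cap M$ for $l\notin I$. We show by induction on $|I|$ that $\X_I(M)\subseteq K_j$ for some $M$ and $j$. The case $|I|=n$ is the proposition.

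Choose $M$ and $j_0$ such that $\X_J(M)\subseteq K_{j_0}$ for all $J\subsetneq I$. If $I$ is empty, any choice will do. Lemma \ref{cosets}(a), applied to $B_1,\dots,B_n$, gives the following.

\smallskip\noindent
$(*)$ For $g_1\in B_1,\dots,g_n\in B_n$, the coset $K_{j_0}w(g_1,\dots,g_n)$ does not change when an entry $g_i$ with $i\in I$ is multiplied by an element of $A_i\cap M$.
\smallskip

Fix $a_i\in A_i$ for $i\in I$. Consider the tuples $(g_1,\dots,g_n)$ with $g_i=a_i$ for $i\in I$ and $g_l\in B_l$ for $l\notin I$. The conditions $w(g_1,\dots,g_n)\in K_j$, for $j\ge j_0$, define countably many closed sets covering this compact space. By Baire's theorem one of them has nonempty interior. Together with $(*)$, this yields $j\ge j_0$, an open normal subgroup $L\le M$ of $G$ and elements $a_l\in B_l$ for $l\notin I$ such that
$$\X(a_1(A_1\cap L),\dots,a_n(A_n\cap L))\subseteq K_j.$$
By Lemma \ref{cosets}(b) we can replace each $a_l$ with $l\notin I$ by $1$. Using $(*)$ again, we obtain $w(g_1,\dots,g_n)\in K_j$ whenever $g_i\in a_i(A_i\cap M)$ for $i\in I$ and $g_l\in A_l\cap L$ for $l\notin I$.

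There are finitely many choices for the cosets $a_i(A_i\cap M)$, $i\in I$. Let $L_0$ be the intersection of the corresponding subgroups $L$, and $j_1$ the largest of the corresponding indices $j$. Then $\X_I(L_0)\subseteq K_{j_1}$.
\end{proof}

\begin{proposition}\label{FC}
Let $H,A_1,\dots,A_n$ be normal subgroups of a profinite group $G$, and let $X=\X(A_1,\dots,A_n)$. If $C_H(x)$ is open in $H$ for every $x\in X$, then $C_H(X)$ is open in $H$.
\end{proposition}
\begin{proof}
Put $W=\langle X\rangle$ and suppose that $H$ induces infinitely many automorphisms on $W$. Then $G$ has open normal subgroups $U_1\ge U_2\ge\cdots$ such that $H$ induces at least $j$ automorphisms on $WU_j/U_j$. With $U=\bigcap_jU_j$, it follows that $H$ induces infinitely many automorphisms on $WU/U$. The subgroups
$$K_j=\{g\in G\mid [g,h]\in U\text{ for all }h\in H\cap U_j\}$$
are closed and normal, and they form an ascending chain.

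Let $x\in X$. The subgroup $\{h\in H\mid[x,h]\in U\}$ is open in $H$ and contains $H\cap U$. By compactness it contains some $H\cap U_j$, that is, $x\in K_j$. Proposition \ref{chain} now gives $W\le K_j$ for some $j$. But then $H$ induces at most $|H:H\cap U_j|$ automorphisms on $WU/U$, a contradiction.
\end{proof}

\begin{corollary}\label{FCN}
Let $H$ and $N$ be normal subgroups of a profinite group $G$. Suppose that $C_H(x)$ is open in $H$ for every $x\in G_w\cap N$. Then $C_H(Y(N))$ and $C_H([N,w(G)])$ are open in $H$.
\end{corollary}
\begin{proof}
Apply Proposition \ref{FC} to each of the $n$ sets $\X(G,\dots,N,\dots,G)$, whose union is $Y(N)$. Then use Lemma \ref{residual}(b).
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{local}}\label{sec:main}

Both theorems rest on the next proposition.

\begin{proposition}\label{key}
Let $H$ be a normal subgroup of a profinite group $G$ such that $C_H(x)$ is finite or open in $H$ for every $x\in G_w\cap H$. If $C_H(w(G))$ is finite, then $H$ is abelian-by-finite.
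\end{proposition}
\begin{proof}
Write $W=w(G)$ and assume that $H$ is infinite. Since $H_w\subseteq G_w\cap H$, Theorem \ref{soluble} shows that $H$ is soluble-by-finite. By Lemma \ref{abelian}(b), it contains an infinite abelian subgroup $B$ normal in $G$.

The subgroup $D=[B,W]$ is infinite. Otherwise $D\cap U=1$ for some open normal subgroup $U$ of $G$, and the infinite subgroup $B\cap U$ would centralize $W$.

Every $w$-value in $B$ centralizes $B$, so its centralizer in $H$ is open. By Corollary \ref{FCN}, the subgroup $N=C_H(D)$ is open in $H$. It is also normal in $G$.

Every $w$-value in $N$ centralizes the infinite subgroup $D$ of $H$, so its centralizer in $H$ is open as well. A second application of Corollary \ref{FCN} shows that $M=C_N([N,W])$ is open in $H$. As $M$ is normal in $G$,
$$[M,W]\le M\cap[N,W]\le Z(M).$$
Lemma \ref{central} gives $M'\le C_H(W)$. Hence $M'$ is finite, and Lemma \ref{abelian}(a) completes the proof.
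\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In case (i) every $w$-value has open centralizer. In case (ii) the centralizer of a $w$-value either contains $A$ or meets it trivially, so it is open or finite.

Conversely, let $G$ have restricted centralizers of $w$-values. If all of them are open, then (i) holds by Proposition \ref{FC}. Otherwise $C_G(w(G))$ is finite, and Proposition \ref{key} with $H=G$ provides an open abelian normal subgroup $A_0$. There are only finitely many subgroups of the form $C_{A_0}(g)$ with $g\in G$. Choose an open normal subgroup $A\le A_0$ of $G$ that is contained in all the open ones and meets all the finite ones trivially. Then (ii) holds.
\end{proof}

For later use, note that the subgroup $A$ just constructed is centralized by every element of $G$ that has finitely many conjugates.

\begin{proof}[Proof of Corollary \ref{cor}]
Take $T=C_G(w(G))$ in case (i) and $T=A$ in case (ii), and let $m=|G:T|$.
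\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
If $w(G)$ is abelian-by-finite, take any open subgroup $U$ such that $U\cap w(G)$ is abelian.

For the converse we may assume that $U$ is normal. Put $H=U\cap w(G)$, so that $G_w\cap H=G_w\cap U$. If $C_H(x)$ is finite for some $x$ in this set, then $H$ is abelian-by-finite by Proposition \ref{key}, and hence so is $w(G)$. Otherwise $C_H(x)$ is open in $H$ for every $x\in G_w\cap U$. The subgroup $R=\langle Y(U)\rangle$ is open in $w(G)$ by Lemma \ref{residual}(c), and so is $C_H(R)$ by Corollary \ref{FCN}. Their intersection is an open abelian subgroup of $w(G)$.
\end{proof}

\section{Proofs of Theorems \ref{uniform} and \ref{any}}\label{sec:bounds}

We need a form of the BFC-theorems of \cite{DS,DMSbfc} for the values lying in a subgroup of finite index. The first paragraph of its proof is a standard step from those papers.

\begin{proposition}\label{BFC}
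Let $w$ be a word and $T$ a normal subgroup of finite index $t$ in an abstract group $G$. Suppose that every element of $X=G_w\cap T$ has at most $m$ conjugates in $G$, and let $R=\langle X\rangle$. Then $|R'|$ is $(m,t)$-bounded.
\end{proposition}
\begin{proof}
Let $y\in X$. Conjugation by elements of $X$ defines a connected labelled graph on $y^R$, and a spanning tree involves at most $m-1$ labels. Let $L$ be the normal closure in $G$ of $y$ and these labels. Then $y^L=y^R$, and $L$ is generated by at most $m^2$ elements of $X$, so $|L:Z(L)|\le m^{m^2}$. Thus $D(y)=L'$ is a normal subgroup of $G$ of $m$-bounded order containing $[R,y]$.

Consider sequences of pairs $(x_1,y_1),\dots,(x_s,y_s)$ of elements of $X$ such that
$$[x_j,y_j]\notin D_{j-1},\quad\text{where }D_0=1\text{ and }D_j=D(y_1)\cdots D(y_j).$$
If such a sequence cannot be extended, then $R'\le D_s$. So it is enough to bound $s$. We do this by finding one $w$-value that acts on $y_j$ as $x_j$ does for many indices $j$.

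Let $C_j=T\cap C_G(y_j^G)$. This is a normal subgroup of index at most $k=t\cdot m!$. Let $F$ be the free group of rank $k$, and $F_0$ the intersection of its normal subgroups of index at most $k$. The index $f=|F:F_0|$ is finite and depends only on $k$. For each $j$ choose an epimorphism $\theta_j:F\to G/C_j$ and an element $v_j\in F_w$ with $\theta_j(v_j)=x_jC_j$. At least $s/f$ of the $v_j$ lie in one coset of $F_0$. Let $J$ be the set of their indices and let $v$ be one of them. Since $F_0\le\ker\theta_j$, we have $\theta_j(v)=x_jC_j$ for all $j\in J$.

Put $C=\bigcap_jC_j$. A uniformly random homomorphism from $F$ to the finite group $G/C$ induces a given $\theta_j$ with probability $|G:C_j|^{-k}\ge k^{-k}$. Hence some homomorphism induces $\theta_j$ for all $j$ in a subset $J_0\subseteq J$ with $|J_0|\ge s/(fk^k)$. Lift it to a homomorphism $F\to G$ and let $x$ be the image of $v$. Then $x\in G_w$, and $x\in x_jC_j$ for all $j\in J_0$.

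We may assume $s\ge1$. Then $J_0$ is nonempty and so $x\in X$. For $j\in J_0$ we have
$$[x,y_j]=[x_j,y_j]\in D_j\setminus D_{j-1}.$$
Therefore the conjugates $x^{y_j}$, $j\in J_0$, are distinct. It follows that $|J_0|\le m$ and $s\le mfk^k$.
\end{proof}

In a profinite group the same conclusion holds for the closure of $R$, since the finite subgroup $R'$ is closed.

\begin{proof}[Proof of Theorem \ref{any}]
Take $T$ as in Lemma \ref{avoid}. Every $w$-value in $T$ has at most $m$ conjugates, and $w(T)\le\langle G_w\cap T\rangle$. Now apply Proposition \ref{BFC}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
If all $w$-values have at most $m$ conjugates, use Proposition \ref{BFC} with $T=G$. So fix a $w$-value $x$ with more than $m$ conjugates. Then $|C_G(x)|\le m$.

Suppose first that $G$ is finite. Take $T$ as in Lemma \ref{avoid} and put $R=\langle G_w\cap T\rangle$. By Proposition \ref{BFC}, $|R'|$ is $m$-bounded. By Lemma \ref{residual}(b), $R$ contains the commutators $[x,h]$ with $h\in T$, and there are at least $|T|/m$ of them. Hence $|G:R|\le m|G:T|$, which proves both (a) and (b).

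From now on $G$ is infinite. Let $A$ be the subgroup constructed in the proof of Theorem \ref{main}. Then $C_A(x)=1$.

\smallskip\noindent
{\it Step 1. There is an open normal subgroup $T\ge A$ of index at most $m!$ in which every $w$-value of $G$ has at most $m$ conjugates in $G$.}

The commutators $[x,a]$ with $a\in A$ are distinct, so $G_w\cap A$ is infinite by Lemma \ref{residual}(b). The centralizer of an element of this set contains $A$, and therefore has index at most $m$. Only finitely many subgroups contain $A$, so infinitely many of these elements have the same centralizer. Let $T$ be its normal core. Every element of $T$ has infinite centralizer, so $T$ is as required.

Put $R=\langle G_w\cap T\rangle$. By Proposition \ref{BFC}, $|R'|$ is $m$-bounded.

\smallskip\noindent
{\it Step 2. The index $|w(G):R|$ is $m$-bounded.}

Let $E$ be the abstract subgroup generated by a transversal of $T$ in $G$. By Lemma \ref{residual}(a), every $w$-value of $G$ is a product of $n$ elements of $G_w\cap T$ and one element of $E_w$. Thus $G_w\subseteq RE$. Since $x$ has infinitely many conjugates, so does some $y\in E_w$. Then $|C_G(y)|\le m$, and the order $e$ of $y$ is at most $m$.

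Let $E_0$ be the intersection of $E\cap T$ with all subgroups of index at most $m$ in $E$. As $E$ has at most $m!$ generators, $E_0$ is a normal subgroup of $E$ with $m$-bounded index and $m$-boundedly many generators. It centralizes $G_w\cap T$, and hence $R$. By Lemma \ref{residual}(b),
$$[E_0,y]\le E_0\cap R\le Z(E_0).$$
Lemma \ref{central} shows that $|E_0'|\le m$ and that $g^e\in C_G(y)R$ for all $g\in E_0$. So for the group $E_0R/R$ the number of generators, the exponent and the order of the commutator subgroup are all $m$-bounded. Hence $|ER:R|$ is $m$-bounded. In particular $ER$ is closed, so it contains $w(G)$. This proves (a).

\smallskip
For (b), observe that Lemma \ref{residual}(b) gives
\begin{equation}\label{few}
|[x,h]^G|\le m^n\quad\text{for all }h\in T.
\end{equation}
Put $N=C_T(A)$. This open normal subgroup is central-by-finite, so $N'$ is finite.

\smallskip\noindent
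{\it Step 3. We have $|T:N|\le m^n$.}

By the choice of $A$, the finitely many subgroups $C_A(g)$ with $g\notin C_G(A)$ have infinite index. They cannot cover $A$, so there is $a\in A$ with $C_G(a)=C_G(A)$. Suppose that $g\in T$ centralizes $[a,x]$. By (\ref{few}) and the choice of $A$, the element $[x,g]$ centralizes $A$. Thus $x$ and $g$ induce commuting automorphisms of $A$, and $[a,g,x]=[a,x,g]=1$. Since $C_A(x)=1$, we get $[a,g]=1$, that is, $g\in N$. Hence $N=C_T([a,x])$, and (\ref{few}) gives the claim.

\smallskip\noindent
{\it Step 4. We have $\Pr(N)\ge m^{-2n-2}$.}

For $h\in N$ put $r(h)=h^xh^{-1}=[x,h^{-1}]$. The map $r$ is at most $m$-to-one and induces an endomorphism of $N/N'$. So $L=r(N)N'$ is a closed subgroup, and $r(N)$ contains at least $|N'|/m$ elements of each coset of $N'$ in $L$. Therefore $r(N)$ has measure at least $1/m$ in $L$. We compute the measure of the set of commuting pairs in $N\times L$ in two ways and use (\ref{few}):
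\begin{equation}\label{pairs}
\int_N|g^L|^{-1}dg=\int_L|u^N|^{-1}du\ge m^{-n-1}.
\end{equation}
For $g,h\in N$ we have
$$[g^h,x]=\bigl(g^{-1}(g^x)^{r(h)}\bigr)^h.$$
Thus the elements $[z,x]$ with $z\in g^N$ lie in at most $|(g^x)^L|$ conjugacy classes. By (\ref{few}), each of these classes has size at most $m^n$. As the map $z\mapsto[z,x]$ is at most $m$-to-one, $|g^N|\le m^{n+1}|(g^x)^L|$. Conjugation by $x$ preserves the Haar measure of $N$, so the claim follows from (\ref{pairs}).

\smallskip
Finally, $\Pr(G)\ge|G:N|^{-2}\Pr(N)$, and $|G:N|\le m!\,m^n$. Part (b) now follows from Theorem \ref{neumann}.
\end{proof}

\section{Examples}\label{sec:ex}

We first show that condition (ii) of Theorem \ref{main} cannot be required of all elements of $w(G)$.

\begin{proposition}
For $w=[x_1,x_2,x_3]$ there is a profinite group $G$ with restricted centralizers of $w$-values such that the centralizer of some element of $w(G)$ is neither finite nor open.
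\end{proposition}
\begin{proof}
Let $B=\langle b\rangle\times\langle z\rangle$, where $|b|=16$ and $|z|=2$. Form $B\rtimes\langle s\rangle$, where $|s|=16$, $b^s=b^5z$ and $z^s=z$. Here $s^4$ is central and $(sb)^4=s^4b^{12}$, so $(sb)^{16}=1$. Hence there is an automorphism $t$ of order two that inverts $B$ and maps $s$ to $sb$. Put $Q=(B\rtimes\langle s\rangle)\rtimes\langle t\rangle$. Then $Q'=B$ and $z=[b,s][b,t]^2\in w(Q)$.

An element $g\in Q$ fixes $z$, and it maps $b$ either into $\langle b\rangle$ or to $b^kz$ with $k\equiv\pm5\pmod 8$. Every $w$-value has the form $[b^j,g]$. So a $w$-value outside $\langle b\rangle$ equals $b^{j(k-1)}z$ with $j$ odd and $k\equiv\pm5\pmod8$. Consequently the central involutions $z$ and $b^8z$ are not $w$-values.

Let $\chi_\pm:B\to\mathbb F_{17}^\times$ send $b$ to a generator and $z$ to $\pm1$. Their kernels are $\langle z\rangle$ and $\langle b^8z\rangle$. Let $V_\pm$ be the $Q$-modules induced from $\chi_\pm$. The restriction of $V_\pm$ to $B$ is a sum of conjugates of $\chi_\pm$, all with the same kernel. Hence every nontrivial $w$-value of $Q$ is fixed-point-free on $V=V_+\oplus V_-$. Thus $G=V^{\mathbb N}\rtimes Q$ satisfies condition (ii) of Theorem \ref{main}. However, $z$ centralizes $V_+^{\mathbb N}$ and inverts $V_-^{\mathbb N}$.
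\end{proof}

The remaining examples concern other words.

\begin{proposition}
Let $w=x^e$ with $e\ge2$. For some $m$ there is a profinite group $G$ with $m$-restricted centralizers of $w$-values such that $w(G)$ is not abelian-by-finite.
\end{proposition}
\begin{proof}
Choose a prime $p$ dividing $e$ and an odd prime $m$ not dividing $e$. Take a finite field of characteristic $p$ containing an element $\zeta$ of order $m$, and let $P$ be the group of $3\times3$ upper unitriangular matrices over it. Conjugation by $\mathrm{diag}(1,\zeta,\zeta^2)$ is a fixed-point-free automorphism $\alpha$ of $P$ of order $m$. Put $T=P^{\mathbb N}$ and $G=T\rtimes\langle\alpha\rangle$.

Each element outside $T$ is conjugate to a generator of $\langle\alpha\rangle$. It is therefore an $e$th power, and its centralizer has order $m$. The $e$th powers of elements of $T$ lie in $Z(T)$, so they have at most $m$ conjugates. Finally, $w(G)=G$ is not abelian-by-finite.
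\end{proof}

Replacing $P^{\mathbb N}$ by finite powers of $P$ shows that the conclusion of Theorem \ref{any} cannot be strengthened to that of Theorem \ref{uniform}(a).

The Engel words are defined by $[x,{}_0y]=x$ and $[x,{}_{l+1}y]=[[x,{}_ly],y]$. The next result applies, for instance, to $l=63$. The groups $D_k$ in its proof are modelled on those used by Bryant \cite{bryant} to construct varieties without a finite basis.

\begin{proposition}
Let $w=[x,{}_ly]$, where $2^{r+2}+8r+5\le l<2^{r+3}$ for some $r\ge3$. There is a profinite group $G$ in which every $w$-value has open centralizer, but $w(T)$ is nonabelian for every open subgroup $T$. In particular, $w(G)$ is not abelian-by-finite.
\end{proposition}
\begin{proof}
Put $q=2^{r+2}$. For $k\ge1$ let $A_k=\mathbb F_2^k$ and $c_k=(0,\dots,0,1)$. We construct a finite group $G_k$ and an epimorphism $\pi_k:G_k\to A_k$ with two properties:
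\begin{itemize}
\item[(P1)] $[x,{}_ly]=1$ for all $x,y\in G_k$ with $\pi_k(y)\ne c_k$;
\item[(P2)] the group $\pi_k^{-1}(\langle c_k\rangle)$ has two noncommuting $w$-values.
\end{itemize}
The construction consists of three split extensions.

Let $B$ be the extraspecial $2$-group with centre $\langle d\rangle$ generated by involutions $b_a$, $a\in A_k$, where $[b_a,b_{a+c_k}]=d$ and all other pairs of generators commute. Let $D_k=B\rtimes A_k$, with $A_k$ translating the subscripts. Take $g=bu$, where $u\in A_k$ and $b\equiv\prod_a b_a^{\beta_a}$ modulo $\langle d\rangle$. Then
$$g^4=(bb^u)^2=[b^u,b]=d^{\,\sigma},\qquad\sigma=\sum_{a\in A_k}\beta_a\beta_{a+u+c_k}.$$
If $u\ne c_k$, the terms of $\sigma$ occur in equal pairs, so $g^4=1$. On the other hand, $g_0=b_0c_k$ has order $8$, which is the exponent of $D_k$. All commutators of $D_k$ lie in $B$, and $(u-1)^2$ annihilates $B/\langle d\rangle$. Hence $D_k$ satisfies $[x,{}_4y]=1$.

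Next let $E_k=M\rtimes D_k$, where $M$ is the regular module $(\mathbb Z/2^r\mathbb Z)[D_k]$. For $g\in D_k$ we have $(g-1)^8\equiv g^8-1=0\pmod2$, so $(g-1)^{8r}$ annihilates $M$. Thus $E_k$ satisfies $[x,{}_{8r+4}y]=1$. If $y\in E_k$ does not map to $c_k$, then $y^4\in M$ and so $y^q=1$.

Choose $h_1,h_2\in D_k$ in different left cosets of $\langle g_0\rangle$. Let $\mu_1,\mu_2$ be the corresponding basis elements of $M$, and put $y_i=g_0\mu_i$. Then $y_i^8\in M$ is the sum of the basis elements in $h_i\langle g_0\rangle$. Therefore $y_1$ and $y_2$ have order $2q$, and $\langle y_1\rangle\cap\langle y_2\rangle=1$.

Finally, let $N$ be the extraspecial $2$-group with centre $\langle z\rangle$ generated by involutions $s_h,t_h$, $h\in E_k$, where $[s_h,t_h]=z$ and all other pairs of generators commute. Put $G_k=N\rtimes E_k$, with $E_k$ multiplying the subscripts on the right, and let $\pi_k$ be the natural map onto $A_k$.

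Suppose that $\pi_k(y)\ne c_k$. Then $[x,{}_{8r+4}y]\in N$, and $(y-1)^q=y^q-1$ annihilates $N/\langle z\rangle$. So $[x,{}_{q+8r+5}y]=1$, which gives (P1). Over $\mathbb F_2$ we have $(X-1)^{2q-1}=1+X+\dots+X^{2q-1}$, whence
$$[s_1,{}_{2q-1}y_1]=\prod_{h\in\langle y_1\rangle}s_h,\qquad[t_1,{}_{2q-1}y_2]=\prod_{h\in\langle y_2\rangle}t_h.$$
These are $w$-values because $l\le2q-1$. Their commutator is $z$ because $\langle y_1\rangle\cap\langle y_2\rangle=1$. This gives (P2).

Now let $G$ be the closed subgroup of $\prod_kG_k$ consisting of the sequences $(g_k)$ such that $\pi_k(g_k)$ is an initial segment of $\pi_{k+1}(g_{k+1})$ for every $k$. In such a sequence the equality $\pi_k(g_k)=c_k$ holds for at most one $k$. By (P1), every $w$-value of $G$ has at most one nontrivial coordinate, so its centralizer is open.

An open subgroup $T$ contains, for some $j$, all elements of $G$ with $g_1=\dots=g_j=1$. For $k>j$ the image of $T$ in $G_k$ then contains $\pi_k^{-1}(\langle c_k\rangle)$. By (P2), $w(T)$ is nonabelian.
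\end{proof}

\end{document}
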